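\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\epsilon}
\newcommand{\hb}{\hbar}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\na}{\mathrm{na}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\sH}{\mathsf H}
\newcommand{\sB}{\mathsf B}
\newcommand{\cC}{\mathcal C}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Exponentially Small Non--Adiabatic Scattering Wave Functions\\ in Any Nuclear Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the wave produced by a non--adiabatic transition in the time--dependent Born--Oppenheimer problem with any number of nuclear degrees of freedom. A coherent state passes near a transversal crossing of two levels of an analytic electron Hamiltonian. The crossing may be avoided or conical. We prove that the wave that changes level is the continuation of the incoming WKB wave along a path in complex time. The error is exponentially smaller than this wave, uniformly for all small values of the gap, including zero. To leading order the wave is a Gaussian whose parameters come from complex classical trajectories. In two or more dimensions, its decay rate can differ from the Landau--Zener rate already at leading order in the gap.
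\end{abstract}

\section{Introduction}

This paper concerns scattering for the molecular Schr\"odinger equation
\begin{equation}\label{schr}
i\eps^2\,\partial_t\psi=H\psi,\qquad H=-\frac{\eps^4}{2}\,\Delta_x+h(x,\delta)\quad\text{on}\quad L^2(\R^d,\mathcal H).
\end{equation}
Here $h$ acts on the electronic Hilbert space $\mathcal H$, $\eps$ is the Born--Oppenheimer parameter, and $\delta\ge0$ measures the distance from a true crossing of two levels of $h$.

For $d=1$, $\dim\mathcal H<\infty$ and a small fixed gap, Hagedorn and Joye \cite[Theorem 5.1]{HJ05} found the leading term of the exponentially small wave that changes level. Their proof separates the energy and reduces (\ref{schr}) to ordinary differential equations. We compute this wave for every $d$, to all orders in $\eps$, and uniformly in the gap.

The precise result is Theorem \ref{main}. Two examples with $d=2$ show what it says:
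\[
\begin{pmatrix}\tanh x_1&\delta(2+\tanh x_2)\\ \delta(2+\tanh x_2)&-\tanh x_1\end{pmatrix},\qquad
\begin{pmatrix}\tanh x_1&\tanh x_2\\ \tanh x_2&-\tanh x_1\end{pmatrix}.
\]
The first Hamiltonian has an avoided crossing along the line $x_1=0$. We send a packet across it with momentum $(k_1,k_2)$, where $k_1>\sqrt2$ and $k_2\neq0$. The second has a conical intersection at the origin. We send a packet of energy greater than $\sqrt2$ close to the diagonal, so that it misses the origin by a distance of order $\delta$. In both cases the packet is, in the remote past, a freely moving Gaussian on one level:
\[
\varphi_0(A,B,\eps^2,a,\eta,x)=\frac{(\pi\eps^2)^{-d/4}}{(\det A)^{1/2}}
\exp\left(-\frac{(x-a)\cdot BA^{-1}(x-a)}{2\eps^2}+i\,\frac{\eta\cdot(x-a)}{\eps^2}\right),
\]
where $A^TB=B^TA$ and $A^*B+B^*A=2I$, as in \cite{Hag98}. In the remote future, the nuclear wave function on the other level is the free evolution of
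\[
\mathcal A\,\bigl[\varphi_0(A_+,B_+,\eps^2,a_+,\eta_+,\cdot)+O(\eps)\bigr],\qquad C^{-1}e^{-\alpha/\eps^2}\le|\mathcal A|\le Ce^{-\alpha/\eps^2}.
\]
All the parameters are obtained by integrating Newton's equation along a path in complex time that avoids the crossing.

This formula is the first term of a WKB series. After optimal truncation, the series gives the wave up to $e^{-c/\eps^2}$, where $c$ is independent of $\delta$, whereas $\alpha\to0$ as $\delta\to0$. No relation between $\eps$ and $\delta$ is needed. Thus one formula covers true crossings, gaps that shrink with $\eps$, and fixed small gaps. The electron Hamiltonian may have infinitely many levels and continuous spectrum.

The decay rate shows an effect that is absent for $d=1$. In the second example, the parts of the packet that pass closer to the origin change level more easily. As a result, $\alpha$ is smaller than the Landau--Zener rate of the central trajectory by a factor that stays away from $1$ as $\delta\to0$. See Proposition \ref{rate}.

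\medskip\noindent{\bf Remarks}\\
1.\ As in \cite{HJ05}, the gap has to be small. We prove nothing about large gaps.\\
2.\ For $d=1$, some hypotheses of \cite{HJ05} are weaker than ours. That paper needs analyticity only in a strip, and it allows non--analytic energy densities. We need analyticity in complex cones at infinity, because our trajectories have complex momenta. We allow several crossings (Theorem \ref{several}), but not every pattern allowed there.

\medskip
Section 2 contains the hypotheses. In Section 3 we construct WKB packets along a contour that passes the crossing at a distance $T^{4/3}$ during a time of order $T$. They solve the equation up to roughly $\exp(-T^{8/3}/\eps^2)$. In Section 4 we show that, along this contour, a plain $L^2$ estimate in a moving frame loses only $\exp(CT^3/\eps^2)$. This comparison is the main point of the proof. The main results are in Section 5, and the lemmas are proved in Section 6.

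The use of complex trajectories for electronic transitions in several dimensions was proposed, without proof, by Miller and George \cite{MG}. Our contour is modeled on the dissipative paths used for ordinary differential equations in \cite{JKP,Joye}. Our amplitude bounds are analytic symbol estimates of the kind found in \cite{Sj}, and our notion of localization is a form of the microsupport \cite{Mar}. We remove the distant levels by a version of the superadiabatic iteration of \cite{Nen,JP}.

Joye and Marx \cite{JM} extended \cite{HJ05} to other equations in one space dimension. Non--rigorous formulas for the transmitted wave, with good numerical support, are given in \cite{BGT} for $d=1$ and in \cite{BGH} for $d>1$. In any dimension, exponential upper bounds are proved in \cite{HJ01,MS}. True crossings and gaps that shrink with $\eps$ are treated in \cite{Hag94,HJ99,Rou,CdV,FL,FGH,Cur}. The errors in those papers are not exponentially small, so they do not detect the transition when the gap is fixed. We know of no earlier proof of the asymptotics for a fixed gap when $d>1$.

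\section{Hypotheses for the Electron Hamiltonian}

We write $\hb=\eps^2$, $p=-i\hb\nabla$, $\jt=(1+|t|^2)^{1/2}$ and $\hat f(k)=(2\pi\hb)^{-d/2}\int e^{-ik\cdot x/\hb}f(x)\,dx$. Dot products are bilinear. Inner products are antilinear in the first argument.

\medskip\noindent{\bf H1}:\quad $h(x,\delta)=h_0+V(x,\delta)$, where $h_0$ is self-adjoint and bounded below on the separable space $\mathcal H$. The function $V(\cdot,\delta)$ takes values in the bounded operators. It is bounded and holomorphic in a strip $|\Im x|<a_0$, self-adjoint for real $x$, and continuous in $\delta\in[0,\delta_1]$ in the supremum norm.

\medskip
Let $e_1\le e_2\le\cdots$ be the eigenvalues of $h$ below its essential spectrum.

\medskip\noindent{\bf H2}:\quad $e_j(0,0)=e_{j+1}(0,0)=0$ is an eigenvalue of multiplicity two, with projection $P_c$. Put $G=P_c\nabla V(0,0)P_c$. For a given momentum $p_0\in\R^d$, the operator $p_0\cdot G$ on $\operatorname{Ran}P_c$ has distinct eigenvalues $b$ and $b'$, with unit eigenvectors $v$ and $v'$.

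\medskip
We put $E=p_0^2/2$ and $\gamma=\la v',Gv\ra\in\C^d$. There is no condition on how the crossing opens for $\delta>0$.

\begin{lem}\label{local}
Let $\delta=0$ and $x=t(p_0+u)$, with $t\in\C\setminus\{0\}$ and $u\in\C^d$ small. Then $h(x,0)$ has a simple eigenvalue $e=t\,\tilde e(t,u)$ with $\tilde e(0,0)=b$. The function $\tilde e$, the eigenprojection $P$ and $\nabla_xe$ are holomorphic in $(t,u)$, also at $t=0$. The reduced resolvent and $\nabla_x^2e$ are $O(1/|t|)$. The equation $\ddot q=-\nabla e(q)$ has a holomorphic solution $q(t)=p_0t+O(t^2)$, real for real $t$, and
\begin{equation}\label{M}
\nabla^2e(q(t))=M/t+O(1),\qquad y\cdot My=2|y\cdot\gamma|^2/(b-b')\quad(y\in\R^d).
\end{equation}
The eigenvalue $b'$ gives a second trajectory $q_\ad$ in the same way.
\end{lem}

We fix a small $t_0>0$ such that the lemma holds for $|t|\le2t_0$, and we assume $b>b'$. Then $q$ runs on $e_j$ for $t<0$ and on $e_{j+1}$ for $t>0$, while $q_\ad$ runs on $e_j$ for $t>0$. If $b<b'$, the two levels are exchanged, every contour below is replaced by its complex conjugate, and the estimates are the same.

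We call $q|_{t<0}$, $q|_{t>0}$ and $q_\ad|_{t>0}$ the incoming, non--adiabatic and adiabatic branches. We label them by $\mu=\inn,\na,\ad$.

\medskip\noindent{\bf H3}:\quad For $\delta=0$, each branch extends to infinite time as a trajectory of its level. Along it, the level stays simple and below the essential spectrum, and the velocity tends to some $\eta_\mu\ne0$. The function $V$ is holomorphic in the union of the complex balls $|x-t\eta_\mu|<a_0|t|$, for large $|t|$ of the relevant sign. In these balls
\[
\|V(x,\delta)-V_\mu(\delta)\|\le C|t|^{-1-\nu},\qquad 0<\nu<1,
\]
uniformly in $\delta$. The level tends to a simple isolated eigenvalue $e_\mu(\delta)$ of $h_0+V_\mu(\delta)$.

\medskip
Each branch is then asymptotic to a line $a_\mu+t\eta_\mu$, and we put $z_\mu=(a_\mu,\eta_\mu)$. Let $\phi_\mu(\delta)$ be a continuous unit eigenvector for $e_\mu(\delta)$, and let $\mathcal B_\mu$ be a small ball around $\eta_\mu$. By Cook's method, the limits
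\[
\Omega_\mu f=\lim\ e^{itH/\hb}\,e^{-it(p^2/2+e_\mu)/\hb}\,1_{\mathcal B_\mu}(p)f\otimes\phi_\mu
\]
exist, with $t\to-\infty$ for $\mu=\inn$ and $t\to+\infty$ otherwise. They intertwine $H$ with $p^2/2+e_\mu$, and $\Omega_\mu^*\Omega_\mu=1_{\mathcal B_\mu}(p)$. We have $\eta_\na\ne\eta_\ad$, since otherwise conservation of energy would make $e_j$ and $e_{j+1}$ meet at infinity. We take $\mathcal B_\na$ and $\mathcal B_\ad$ disjoint, so that $\Omega_\na^*\Omega_\ad=0$.

We fix $A_-,B_-$ and put $g_z=\varphi_0(A_-,B_-,\hb,a,\eta,\cdot)$ for $z=(a,\eta)$. Phase space integrals include the factor $(2\pi\hb)^{-d}$, so $\int|g_z\ra\la g_z|\,dz=I$. We study the state $\Omega_\inn g_z$ when the parameter $\lambda=(\delta,z)$ is near $\lambda_0=(0,z_\inn)$.

\medskip\noindent{\bf Conventions.}
A quantity is \emph{negligible} if, for some $c>0$, it is at most $e^{-c/\hb}$ for all small $\hb$ and all $\lambda$ in some neighborhood of $\lambda_0$. We write $u\approx u'$ if $\|u-u'\|$ is negligible. A quantity is \emph{tempered} if, for every $c>0$, it is at most $e^{c/\hb}$ in the same sense. The product of a negligible and a tempered quantity is negligible.

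A tempered state $u$ is \emph{localized} in a compact set $Z\subset\R^{2d}$ if $\int_{\mathcal U^c}\|\la g_\omega,u\ra\|^2d\omega$ is negligible for every neighborhood $\mathcal U$ of $Z$. The marginals of this density are Gaussian averages of $\|u\|^2$ and $\|\hat u\|^2$. Hence, for $Z=Z_1\times Z_2$, localization means that $u$ and $\hat u$ are negligible outside all neighborhoods of $Z_1$ and $Z_2$, respectively.

We fix a smooth cut--off $0\le\theta\le1$ that is supported in $|y|\le1$ and equals $1$ for $|y|\le1/2$.

\section{Complex Trajectories and Wave Packets}

Let $T\ll t_0$ be small and independent of $\hb$ and $\lambda$. Put
\[
\sigma=T^{4/3},\qquad \Lambda=|\log T|.
\]
Unprimed constants $c,C,\kappa$ do not depend on $T$. Primed constants, and the neighborhood of $\lambda_0$, may depend on $T$. The symbol $o(1)$ refers to $\lambda\to\lambda_0$ at fixed $T$.

Let $\cC_0$ be the polygon $-T\to-T+i\sigma\to T+i\sigma\to T$. Let $\cC$ be the real axis with $[-T,T]$ replaced by $\cC_0$, and let $\cC_T$ be the part of $\cC$ that ends at $T$. For $t$ near $\cC$ and $x$ near $q(t)$, the simple eigenvalue $e$ persists for small $\delta$. We denote its projection by $P$, and we put $Q=I-P$ and $R=(h-e)^{-1}Q$.

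\subsection{The Phase}

For small $\zeta\in\C^d$, we solve $\ddot X=-\nabla e(X,\delta)$ and $\dot{\mathcal S}=\frac12\dot X^2-e(X,\delta)$ along $\cC$. The conditions as $t\to-\infty$ are
\begin{align}
X(t,\zeta)-t(\eta+iB_-\zeta)&\to a+A_-\zeta,\label{data}\\
\mathcal S(t,\zeta)-t\bigl(\tfrac12(\eta+iB_-\zeta)^2-e_\inn\bigr)&\to\eta\cdot A_-\zeta+\tfrac i2A_-\zeta\cdot B_-\zeta .\notag
\end{align}
We put $Y=\partial_\zeta X$ and define $S$ by $S(t,X(t,\zeta))=\mathcal S(t,\zeta)$. At $\lambda_0$ we have $X(t,0)=q(t)$. We denote $\mathcal S(t,0)$ at $\lambda_0$ by $s(t)$. This function is holomorphic at $t=0$ and real for real $t$.

\begin{lem}\label{phase}
Let $T$ be small and $\lambda$ be near $\lambda_0$.

\noindent{\rm(i)} For some $r>0$, the functions $X$ and $\mathcal S$ are holomorphic for $\operatorname{dist}(t,\cC)\le r$ and $|\zeta|\le r$. There $X(t,\cdot)$ is injective, $\|Y\|\le C'\jt$, and $\|Y^{-1}\|\le C'/\jt$. We have $\nabla S=\dot X$ and $\partial_tS+\frac12(\nabla S)^2+e=0$. For real $|t|\ge T$ and real $|y|\le r'$,
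\begin{equation}\label{pos}
\Im S(t,q(t)+\jt y)\ge c'|y|^2-o(1).
\end{equation}
{\rm(ii)} The limit $\Sigma(k)=\lim_{t\to+\infty}[S(t,tk)-t(k^2/2-e_\na)]$ is uniform for complex $k$ near $\eta_\na$ and continuous in $\lambda$. At $\lambda_0$ and $k=\eta_\na$, we have $\Im\Sigma=0$, $\nabla\Sigma=-a_\na$ and $\Im\nabla^2\Sigma>0$.

\noindent{\rm(iii)} On $\cC_T$ one may take $r=\rho:=\kappa\sigma$, with the bounds $\|P\|\le C$, $\|R\|\le C/\rho$ and $\|Y^{-1}\|\le C/\jt$. Put $\rho_1=c\rho/\Lambda$. For $\operatorname{dist}(t,\cC_0)\le\rho$, the function
\[
\Phi(t,y)=S(t,q(t)+y)-s(t)-\dot q(t)\cdot y
\]
is holomorphic for $|y|\le2\rho_1$. There $|\nabla\Phi|\le C\sigma$, and $\Im\Phi\ge c|y|^2-o(1)$ for real $y$.
\end{lem}

\subsection{The Amplitude}

We look for a solution $(\det Y)^{-1/2}e^{iS/\hb}w$ and use $(t,\zeta)$ as coordinates. With $L=(\det Y)^{1/2}\Delta_x(\det Y)^{-1/2}$, equation (\ref{schr}) becomes
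\begin{equation}\label{weq}
i\hb\,\dot w+\tfrac12\hb^2Lw-(h-e)w=0 .
\end{equation}
For $w=\sum\hb^nw_n$, put $F_n=i\dot w_n+\frac12Lw_{n-1}$, where terms with negative indices vanish. Then (\ref{weq}) reads $(h-e)w_n=F_{n-1}$. This is equivalent to
\begin{equation}\label{rec}
Qw_n=RF_{n-1},\qquad \partial_t(Pw_n)=\dot Pw_n+\tfrac i2PLw_{n-1},
\end{equation}
since the second equation says $PF_n=0$. We solve (\ref{rec}) with $Pw_0\to\phi_\inn$ and $Pw_n\to0$ for $n\ge1$, as $t\to-\infty$.

\begin{lem}\label{amp}
On the domain of Lemma \ref{phase} with $r/2$ in place of $r$,
\[
\|w_n\|+\jt^2\|F_{n-1}\|\le C'(C_1n/r^2)^n\qquad(n\ge1).
\]
The constant $C_1$ depends only on the bounds for $P$, $rR$ and $\jt Y^{-1}$. In particular, it is independent of $T$ on $\cC_T$, with $r=\rho$.
\end{lem}

We take $N=\lfloor r^2/(3C_1\hb)\rfloor$ and $w=\sum_{n\le N}\hb^nw_n$. Then $w=w_0+O(\hb)$. The left side of (\ref{weq}) equals $\hb^{N+1}F_N+\frac12\hb^{N+2}Lw_N$, which is at most $C'\jt^{-2}2^{-N}$ on a slightly smaller domain. For real $|t|\ge T$ we define the \emph{packet}
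\begin{equation}\label{Psi}
\Psi(t,x)=(\pi\hb)^{-d/4}\,\theta\Bigl(\frac{x-q(t)}{r'\jt}\Bigr)(\det Y)^{-1/2}\,e^{iS(t,x)/\hb}\,w .
\end{equation}
Decreasing $r$ or $r'$ changes $\Psi$ by a negligible term. By Cauchy's theorem, so does decreasing $T$.

By (\ref{rec}), each $w_n$ tends to a multiple of $\phi_\na$ as $t\to+\infty$. We define $c_n(k)\phi_\na$ as the limit of $(it)^{d/2}(\det Y)^{-1/2}w_n$ at $x=tk$, and we put
\begin{equation}\label{fplus}
\hat f_+(k)=(\pi\hb)^{-d/4}\,\theta\Bigl(\frac{k-\eta_\na}{r'}\Bigr)\,e^{i\Sigma(k)/\hb}\sum_{n\le N}\hb^nc_n(k).
\end{equation}
The $c_n$ are holomorphic and continuous in $\lambda$. The function $c_0$ does not vanish, because $w_0$ solves a linear homogeneous equation with an integrable coefficient.

\subsection{Exact Solutions Away from the Crossing}

\begin{lem}\label{packet}
For real $|t|\ge T$, the quantity $\jt^2\|(i\hb\partial_t-H)\Psi\|$ is negligible. Uniformly in $t$,
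\[
\Psi(t)\approx e^{-itH/\hb}\Omega_\inn g_z\quad(t\le-T),\qquad \Psi(t)\approx e^{-itH/\hb}\Omega_\na f_+\quad(t\ge T).
\]
The state $\Psi(t)$ is localized at $(q(t),\dot q(t))$, and $f_+$ is localized at $z_\na$. For every $\tau>0$, $1_{|H-E|>\tau}\Psi(t)\approx0$.
\end{lem}

The same construction can be run backwards in time along any real trajectory whose level stays simple. It starts from Gaussian data $g_{z'}$, given either at $t=+\infty$ in a channel $\mu$, or at $t=t_0$. In the second case, $X$, $\dot X$ and $\mathcal S$ start from their free values at time zero in (\ref{data}), with $z'=(a,\eta)$. We then take $w_0=P\phi$, with $\phi$ a unit eigenvector at $x=a$, and $Pw_n=0$ for $n\ge1$.

We call the result a \emph{test packet}. The corresponding \emph{test solution} $\chi$ is $e^{-itH/\hb}\Omega_\mu g_{z'}$ in the first case. In the second, it is the exact solution that equals the test packet at $t_0$. The proofs of Lemmas \ref{phase}--\ref{packet} apply to test packets, uniformly over compact families of trajectories. A test packet near the non--adiabatic branch can be continued from $T$ to $T-i\sigma$. Lemma \ref{phase}(iii) holds on this contour, with $z'$ included among the parameters $\lambda$.

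Near the crossing we also need a rough bound that involves no gap.

\begin{lem}\label{rough}
Let $\psi$ be a solution of bounded norm, with $\psi(t_1)$ localized at $(x_1,\xi_1)$. Then, uniformly for $0\le\tau\le1$, $\psi(t_1+\tau)$ is localized in $\{|x-x_1-\tau\xi_1|\le C\tau^2,\ |\xi-\xi_1|\le C\tau\}$. Here $C$ depends only on $d$ and the bounds in {\bf H1}.
\end{lem}

\section{Propagation Through the Crossing}

In this section, $\psi$ is a solution of bounded norm with $\psi(-t_0)\approx\Psi(-t_0)$, and $\psi_+$ is the solution with $\psi_+(t_0)=\Psi(t_0)$. Lemma \ref{packet} gives $\psi(-T)\approx\Psi(-T)$, and $\psi_+(t)\approx\Psi(t)$ for $T\le t\le t_0$. By Lemma \ref{rough}, $\psi(t)$ is localized in
\begin{equation}\label{Z}
Z_T(t)=\{|x-p_0t|\le C_0T^2,\ |\xi-p_0|\le C_0T\},\qquad |t|\le T.
\end{equation}
These statements hold for every small $T$, with the same $C_0$.

We also note that
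\begin{equation}\label{H3b}
\|\la p\ra^3u\|\le C\|u\|\qquad\text{if}\quad u=1_{|H-E|\le1}u .
\end{equation}
Indeed, $\la p\ra^2(H+C)^{-1}$ and $[p,H]$ are bounded. By interpolation, negligible tails of such a state remain negligible after we apply $p^2$, or a commutator of $p^2$ with a cut--off.

\subsection{The Complex Time Estimate}

\begin{prop}\label{core}
Let $\chi$ be a test solution on the level of the non--adiabatic branch. Then $\la\chi,\psi-\psi_+\ra$ is negligible, uniformly for data $z'$ in a fixed neighborhood of the data of that branch.
\end{prop}

\begin{proof}
We include $z'$ among the parameters $\lambda$.

\emph{Step 1: a model with holomorphic time dependence.} For $|t|\le4T$ we pass to a moving frame by writing a wave function at $x=q(t)+y$ as $e^{i(s(t)+\dot q(t)\cdot y)/\hb}u(t,y)$. This is unitary for real $t$. Equation (\ref{schr}) becomes $i\hb\dot u=(p^2/2+W)u$, where
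\[
W(t,y)=h(q(t)+y,\delta)-e(q(t),0)+\ddot q(t)\cdot y .
\]
Let $\tilde y=y\,1_{|y|\le\sigma}$ and $K=C_2T$, with $C_2$ large compared to $C_0$. The model generator is
\[
\sH(t)=\tfrac12p^2\,1_{|p|\le K}+W(t,\tilde y).
\]
It is holomorphic for complex $|t|\le4T$. It satisfies $\sH(\bar t)=\sH(t)^*$ and $\|\sH(t)-h(0,0)\|\le CT$.

We use the indices $1$ and $2$ for blocks with respect to $P_c$ and $I-P_c$. Then $\sH_{11}$, $\sH_{12}$ and $\sH_{21}$ are $O(T)$, and $\|\sH_{22}^{-1}\|\le C$. Put $G'=G-\la v,Gv\ra$. Since $\ddot q(0)=-\la v,Gv\ra$ and $b=p_0\cdot\la v,Gv\ra$,
\begin{equation}\label{H11}
\sH_{11}(t)=(tp_0+\tilde y)\cdot G'+O(T^2).
\end{equation}

\emph{Step 2: the packets solve the model.} Let $u$ be the packet (\ref{Psi}) in the moving frame, with the cut--off $\theta(y/\rho_1)$ and with $N$ chosen for $r=\rho$. It is holomorphic in $t$ and tempered within distance $\rho/4$ of $\cC_0$. Let $\tilde u$ be the test packet, defined in the same way near the segment $[T,T-i\sigma]$. For both,
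\begin{equation}\label{resid}
\|(i\hb\partial_t-\sH)u\|,\ \|(i\hb\partial_t-\sH)\tilde u\|\ \le\ \mathcal E:=e^{-c\rho_1^2/\hb},\qquad \rho_1^2=c\,T^{8/3}/\Lambda^2 .
\end{equation}
There are three errors to check. Truncating the series costs $2^{-N}$, with $N\ge c\rho^2/\hb$. Derivatives of the cut--off are supported where $\Im\Phi\ge c\rho_1^2$. The term $p^21_{|p|>K}u$ is bounded by Lemma \ref{tail}, since $|\nabla\Phi|\le C\sigma\le K/2$. Tempered factors are absorbed by decreasing $c$.

\emph{Step 3: removal of the other levels.} For operators $\Xi(t)$ from the first block to the second, put
\[
\mathcal R(\Xi)=\sH_{21}+\sH_{22}\Xi-\Xi(\sH_{11}+\sH_{12}\Xi)-i\hb\dot\Xi .
\]
Define $\Xi_0=0$ and $\Xi_{l+1}=\Xi_l-\sH_{22}^{-1}\mathcal R(\Xi_l)$, on the discs $|t|\le4T-lC_3\hb$. By Cauchy's estimate, each step multiplies the bound on $\Xi_{l+1}-\Xi_l$ by at most $C(C_3^{-1}+T)$. This is at most $1/2$ for large $C_3$ and small $T$. The same estimate gives $\|\mathcal R(\Xi_l)\|\le C2^{-l}$. After $\lfloor T/(C_3\hb)\rfloor$ steps we obtain $\Xi$ with
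\[
\|\Xi\|\le CT,\qquad\|\mathcal R(\Xi)\|\le e^{-cT/\hb}\qquad(|t|\le3T).
\]
The operator $\sB=\sH_{11}+\sH_{12}\Xi$ also has the form (\ref{H11}).

By (\ref{resid}), the difference $D=u_2-\Xi u_1$ satisfies
\[
i\hb\dot D=(\sH_{22}-\Xi\sH_{12})D+O(\mathcal E).
\]
Hence $\|D\|\le C\hb\|\dot D\|+C\mathcal E$. We apply this repeatedly, with Cauchy's estimate, on neighborhoods of $\cC_0$ that shrink by a large multiple of $\hb$ at each step. On $\cC_0$ we obtain $\|D\|\le2^{-c\rho/\hb}\sup\|D\|+C\mathcal E\le C\mathcal E$. Therefore
\[
i\hb\dot u_1=\sB u_1+O(\mathcal E),\qquad u_2=\Xi u_1+O(\mathcal E).
\]
The same holds for $\tilde u$ on its segment.

Let $U_1$ and $\tilde U_1$ be the exact solutions of $i\hb\dot U_1=\sB U_1$ with
\[
U_1(-T+i\sigma)=u_1(-T+i\sigma),\qquad \tilde U_1(T-i\sigma)=\tilde u_1(T-i\sigma).
\]
On $|t|\le3T$ their norms are at most $e^{CT^2/\hb}$ times a tempered factor. So $U=(U_1,\Xi U_1)$ and $\tilde U=(\tilde U_1,\Xi\tilde U_1)$ solve the model on this disc up to $e^{-cT/\hb}$.

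\emph{Step 4: three stable directions.} Along a path $t(\ell)$ of unit speed, a solution of $i\hb\dot U_1=\sB U_1$ satisfies
\[
\frac{d}{d\ell}\|U_1\|^2=\frac2\hb\,\bigl\la U_1,\Im\bigl(t'(\ell)\sB\bigr)U_1\bigr\ra .
\]
On the segment from $-T+i\sigma$ to $T+i\sigma$, we have
\[
\Im\sB=\sigma\,p_0\cdot G'+O(T^2)\le CT^2,
\]
because $p_0\cdot G'$ has eigenvalues $0$ and $b'-b<0$.

On the segments from $-T+i\sigma$ down to $-T$, and from $T-i\sigma$ up to $T$, we have
\[
\Im(t'\sB)=(Tp_0\mp\tilde y)\cdot G'+O(T^2).
\]
In the basis $v,v'$, this matrix has diagonal entries $0$ and $-(b-b')T+O(\sigma)$, and off--diagonal entries $O(\sigma)$. It is therefore at most $C\sigma^2/T+CT^2$.

Since $\sigma^3/T=T^3$, propagation forward along any of the three segments increases norms by at most $e^{CT^3/\hb}$. We now fix $T$ so small that $\mathcal E\,e^{CT^3/\hb}$ is negligible. This is possible because $T^{8/3}/\Lambda^2\gg T^3$. Duhamel's formula gives
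\begin{equation}\label{four}
U\approx u\ \text{ at }-T\text{ and }T+i\sigma,\qquad \tilde U\approx\tilde u\ \text{ at }T-i\sigma\text{ and }T .
\end{equation}

\emph{Step 5: return to real time.} We may replace $\psi$ by $1_{|H-E|\le1}\psi$. Let $u^\psi$ be $\psi$ in the moving frame. By (\ref{Z}), it is localized in $|y|\le CT^2<\sigma/4$ and $|\xi|\le K/2$. By (\ref{H3b}), $\theta(y/\sigma)u^\psi$ solves the model on $[-T,T]$ up to a negligible error. The model is unitary for real $t$, and $u^\psi(-T)\approx u(-T)\approx U(-T)$. Hence $u^\psi(T)\approx U(T)$.

Because $\sH(\bar t)=\sH(t)^*$, the functions $\la\tilde U(\bar t),U(t)\ra$ and $\la\tilde u(\bar t),u(t)\ra$ have negligible derivatives on $[T,T+i\sigma]$. With (\ref{four}), this gives
\begin{align*}
\la\chi,\psi\ra&\approx\la\tilde U(T),U(T)\ra\approx\la\tilde U(T-i\sigma),U(T+i\sigma)\ra\\
&\approx\la\tilde u(T-i\sigma),u(T+i\sigma)\ra\approx\la\tilde u(T),u(T)\ra\approx\la\chi,\psi_+\ra .
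\end{align*}
Every vector in this chain is tempered, so each replacement makes a negligible error.
\end{proof}

\subsection{The Rest of the Wave Function}

\begin{prop}\label{rest}
There is a state $f_\ad$, localized at $z_\ad$ and with $\|f_\ad\|\le\|\psi\|$, such that
\[
\psi(t)\approx\psi_+(t)+e^{-itH/\hb}\Omega_\ad f_\ad .
\]
\end{prop}

\begin{proof}
Let $\tau$ be small and put $Z=Z_\tau(\tau)$. We may assume that $Z$ contains $(q(\tau),\dot q(\tau))$. Let $Z'$ be the same set with $2C_0$ in place of $C_0$. In this proof, $C$ is independent of $\tau$.

Consider the trajectories on the two levels that start at time $\tau$ from $\omega\in Z'$. The forces are bounded, so these trajectories satisfy $|x-p_0t|\le Ct^2$ up to time $t_0$ and stay in the region of Lemma \ref{local}. At $\delta=0$, the deviation $y$ from the corresponding branch satisfies $|\ddot y|\le C|y|/t$. Gronwall's inequality gives $|y|+|\dot y|\le C\tau$ up to time $t_0$.

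Let $\varkappa_\na(\omega)$ be the point reached at time $t_0$ on the non--adiabatic level. Let $\varkappa_\ad(\omega)$ be the asymptotic data on the adiabatic level. Let $\chi^\na_\omega$ and $\chi^\ad_\omega$ be the test solutions with these data. At time $\tau$ both are localized at $\omega$.

We take $\tau$ so small that Proposition \ref{core} applies to every $\chi_\omega^\na$. The two branches have the same energy on different levels, so they are at different points of phase space at time $t_0$. For small $\tau$, localization at that time gives
\begin{equation}\label{sep}
\la\chi^\na_\omega,\chi^\ad_{\omega'}\ra\approx0,\qquad\la\chi^\ad_\omega,\psi_+\ra\approx0 .
\end{equation}
Define
\[
f_\ad=\int_{Z'}\la\chi^\ad_\omega,\psi\ra\,g_{\varkappa_\ad(\omega)}\,d\omega,\qquad
\psi'=\psi(\tau)-\psi_+(\tau)-e^{-i\tau H/\hb}\Omega_\ad f_\ad .
\]
The map $\varkappa_\ad$ is injective and preserves volume. So $f_\ad$ is the part over $\varkappa_\ad(Z')$ of the coherent state expansion of $\Omega_\ad^*\psi(0)$, and $\|f_\ad\|\le\|\psi\|$. By (\ref{Z}), the coefficients are negligible outside any neighborhood of $Z$. Thus $f_\ad$ is localized in $\varkappa_\ad(Z)$, and $\psi'$ is localized in $Z$.

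Let $0\le\beta\le1$ be smooth, supported inside $Z'$, and equal to $1$ near $Z$. We claim that
\begin{equation}\label{orth}
\la\chi^\mu_\omega(\tau),\psi'\ra\approx0\qquad(\omega\in\operatorname{supp}\beta,\ \mu=\na,\ad).
\end{equation}
For $\mu=\na$, this follows from Proposition \ref{core} and (\ref{sep}). For $\mu=\ad$, by (\ref{sep}) the pairing equals $\la g_{\varkappa_\ad(\omega)},\Omega_\ad^*\psi(0)-f_\ad\ra$ up to a negligible term. The second vector is a superposition of $g_{z'}$ with $z'\notin\varkappa_\ad(Z')$, and their overlaps with $g_{\varkappa_\ad(\omega)}$ are negligible.

Next, Lemma \ref{packet} and the intertwining property give $\psi'\approx1_{|H-E|\le C\tau}\psi'$. We replace $\psi'$ by the right side. We write
\[
h(0,0)=(H-E)-(p^2/2-E)-(V(x,\delta)-V(0,0))
\]
and use (\ref{H3b}) and the localization in $Z$. Up to a negligible term,
\begin{equation}\label{far}
\|(I-P_c)\psi'\|\le C\|h(0,0)\psi'\|\le C\tau\|\psi'\| .
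\end{equation}

Finally, we consider the operators
\[
\mathcal F=\sum_\mu\int\beta(\omega)\,|\chi^\mu_\omega(\tau)\ra\la\chi^\mu_\omega(\tau)|\,d\omega,\qquad
\mathcal F_0=\int\beta(\omega)\,|g_\omega\ra\la g_\omega|\,d\omega\otimes P_c .
\]
Up to a negligible term and a phase, $\chi^\mu_\omega(\tau)$ is the phase space translate by $\omega$ of a function $\hb^{-d/4}u(x/\sqrt\hb)$. By (\ref{Psi}), $u$ is a normalized Gaussian times a unit eigenvector, plus $O(\hb^{1/2})$ in each Schwartz seminorm. The Gaussian and the eigenprojection depend smoothly on $\omega$.

We integrate the Wigner functions of these states over $\omega$. Up to a negligible operator, $\mathcal F$ then has the Weyl symbol $\beta\,\Pi(x)$ plus a remainder whose derivatives of order $l$ are $O(\hb^{(1-l)/2})$. Here $\Pi(x)$ is the projection on the two levels. The same is true for the operator $\int\beta\,|g_\omega\ra\la g_\omega|\otimes\Pi(x_\omega)\,d\omega$, where $x_\omega$ is the position of $\omega$. Since $\|\Pi-P_c\|\le C\tau$ on $Z'$, the Calder\'on--Vaillancourt theorem gives $\|\mathcal F-\mathcal F_0\|\le C\tau$ for small $\hb$.

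Localization gives $\la\psi',\mathcal F_0\psi'\ra\approx\|P_c\psi'\|^2$, and (\ref{orth}) gives $\la\psi',\mathcal F\psi'\ra\approx0$. With (\ref{far}), $(1-C\tau)\|\psi'\|^2$ is at most a negligible quantity. So $\psi'\approx0$ for small $\tau$.

It follows that $f_\ad$ is independent of $\tau$ up to negligible terms. Since $\varkappa_\ad(Z)$ shrinks to $z_\ad$ as $\tau\to0$, the state $f_\ad$ is localized at $z_\ad$.
\end{proof}

\section{Non--Adiabatic Transition Asymptotics}

\subsection{The Main Result}

\begin{thm}\label{main}
Assume {\bf H1}--{\bf H3}, with any $d\ge1$. There exist $c,\delta_0,\eps_0>0$ such that the following statements hold, uniformly for
\[
0\le\delta\le\delta_0,\qquad|z-z_\inn|\le\delta_0,\qquad0<\eps\le\eps_0 .
\]
{\rm(i)} The part of the scattering state that is not in the adiabatic channel is given by (\ref{fplus}):
\begin{equation}\label{mainest}
\bigl\|(I-\Omega_\ad\Omega_\ad^*)\,\Omega_\inn g_z-\Omega_\na f_+\bigr\|\le e^{-c/\eps^2}.
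\end{equation}
For all $t\ge t_0$, its time evolution differs from the packet (\ref{Psi}) by at most $e^{-c/\eps^2}$.

\noindent{\rm(ii)} On the support of $\hat f_+$, the function $\Im\Sigma$ has a unique minimum point $\eta_+$, which is non--degenerate. Its value $\alpha=\Im\Sigma(\eta_+)$ satisfies $\alpha\le c/2$. Put
\begin{gather*}
a_+=-\nabla\Sigma(\eta_+),\qquad B_+=\bigl(\Im\nabla^2\Sigma(\eta_+)\bigr)^{-1/2},\qquad A_+=-i\,\nabla^2\Sigma(\eta_+)\,B_+,\\
\mathcal A=c_0(\eta_+)\,(\det B_+)^{1/2}\,e^{i(\Sigma(\eta_+)+a_+\cdot\eta_+)/\eps^2}.
\end{gather*}
Then $C^{-1}\le|\mathcal A|e^{\alpha/\eps^2}\le C$, and in $L^2(\R^d)$,
\begin{equation}\label{gauss}
\Omega_\na^*\Omega_\inn g_z=\mathcal A\,\bigl[\varphi_0(A_+,B_+,\eps^2,a_+,\eta_+,\cdot)+O(\eps)\bigr].
\end{equation}
The total probability of leaving the adiabatic channel is $|\mathcal A|^2(1+O(\eps^2))$.
\end{thm}

\noindent{\bf Remarks:}\\
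i)\ The sign of $(\det A_+)^{1/2}$ is the one for which $\hat\varphi_0$ has the prefactor $(\det B_+)^{-1/2}$.\\
ii)\ Since $\alpha\le c/2$, the \emph{relative} error in (\ref{mainest}) is exponentially small.\\
iii)\ The theorem determines the transition operator on all states localized near $z_\inn$. Write $f_{+,z}$ for $f_+$, and let $\mathcal U$ be the ball $|z-z_\inn|\le\delta_0$. Integrating (\ref{mainest}) over $\mathcal U$ gives, for every $f\in L^2(\R^d)$ and small $\eps$,
\[
\Bigl\|\Omega_\na^*\Omega_\inn\int_{\mathcal U}\la g_z,f\ra\,g_z\,dz-\int_{\mathcal U}\la g_z,f\ra\,f_{+,z}\,dz\Bigr\|\le e^{-c/(2\eps^2)}\|f\|.
\]
iv)\ The hypothesis on the adiabatic branch is used only in Proposition \ref{rest}. Without it, Proposition \ref{core} still shows that $\la g_{z'},\Omega_\na^*\Omega_\inn g_z-f_+\ra$ is negligible for $z'$ near $z_\na$.

\begin{proof}[Proof of Theorem \ref{main}]
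We apply Proposition \ref{rest} to $\psi(t)=e^{-itH/\hb}\Omega_\inn g_z$. By Lemma \ref{packet}, $\psi_+(0)\approx\Omega_\na f_+$. Hence
\[
\Omega_\inn g_z\approx\Omega_\na f_++\Omega_\ad f_\ad .
\]
Applying $I-\Omega_\ad\Omega_\ad^*$ gives (\ref{mainest}). Lemma \ref{packet} gives the statement for $t\ge t_0$. This fixes $c$.

By Lemma \ref{phase}(ii) and the implicit function theorem, $\Im\Sigma$ is uniformly convex near $\eta_\na$, and $(\eta_+,\alpha)\to(\eta_\na,0)$ as $\lambda\to\lambda_0$. We decrease $\delta_0$ so that $\alpha\le c/2$. The vector $a_+$ is real, and $A_+,B_+$ satisfy the two matrix conditions of Section 1. Moreover,
\[
\hat\varphi_0(k)=(\pi\hb)^{-d/4}(\det B_+)^{-1/2}\exp\Bigl(-\frac{ia_+\cdot k}\hb+\frac{i\,(k-\eta_+)\cdot\nabla^2\Sigma(\eta_+)(k-\eta_+)}{2\hb}\Bigr).
\]
We expand (\ref{fplus}) at $\eta_+$. The difference from $\mathcal A\hat\varphi_0$ is at most
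\[
C|\mathcal A|\,\hb^{-d/4}\bigl(\hb+|k-\eta_+|+|k-\eta_+|^3/\hb\bigr)\,e^{-|k-\eta_+|^2/(C\hb)} .
\]
This has $L^2$ norm $O(\eps|\mathcal A|)$, which proves (\ref{gauss}). Laplace's method applied to $\int|\hat f_+|^2$ gives the probability.
\end{proof}

\subsection{The Decay Rate}

For this subsection, we assume that $V$ is $C^2$ in $\delta$ in the norm of {\bf H1}, and that $V-V_\mu$ is $C^2$ in $\delta$ in the weighted norm of {\bf H3}. We let $z=z(\delta)$ be $C^2$, with $z(0)=z_\inn$. At $\delta=0$ we put
\[
\gamma_0=\la v',\partial_\delta V(0,0)v\ra,\qquad Y_c=\lim_{t\uparrow0}Y(t,0),\qquad y_c=\lim_{t\uparrow0}\frac{d}{d\delta}X(t,0),\qquad\gamma_1=\gamma_0+y_c\cdot\gamma .
\]
Thus $Y_c$ describes the width of the incoming packet at the crossing, and $\delta\gamma_1$ is the coupling between the levels along its central trajectory.

\begin{prop}\label{rate}
As $\delta\to0$, we have $\alpha/\delta^2\to\alpha_2$, where
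\[
\alpha_2=\min_{y\in\R^d}\Bigl\{\tfrac12|Y_c^{-1}y|^2+\frac{\pi}{|b-b'|}\,|\gamma_1+y\cdot\gamma|^2\Bigr\}.
\]
In particular, $\alpha_2>0$ if $\gamma_1\neq0$. If $\gamma$ and $\gamma_1$ are real, then
\[
\alpha_2=\frac{\pi\gamma_1^2}{|b-b'|+2\pi|Y_c^*\gamma|^2}.
\]
\end{prop}

\noindent{\bf Remark:}
The Landau--Zener rate of the central trajectory is the value at $y=0$. Since $p_0\cdot\gamma=0$, we have $\gamma=0$ when $d=1$, and we recover the leading rate of \cite{HJ05}. For $d\ge2$, the true rate is strictly smaller whenever $\Re(\bar\gamma_1\gamma)\ne0$.

\subsection{Several Crossings}

\begin{thm}\label{several}
Assume {\bf H1}. Let $q$ be a trajectory at $\delta=0$ that passes through crossings as in {\bf H2} at times $t_1<\dots<t_n$, up to shifts of position, time and energy. Assume that $q$ is continued analytically at each $t_l$, and that its level is otherwise simple and below the essential spectrum. Assume that both ends of $q$, and the $n$ adiabatic branches, satisfy {\bf H3}.

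Define $f_+$ by (\ref{fplus}), using a contour that passes above $t_l$ if $b>b'$ there, and below $t_l$ otherwise. Then
\[
\Omega_\inn g_z\approx\Omega_\na f_++\sum_{l=1}^n\Omega_{\ad,l}f_l ,
\]
where $f_l$ is localized at the asymptotic data of the $l$th adiabatic branch. The state $f_+$ has the Gaussian asymptotics of (\ref{gauss}).
\end{thm}

\begin{proof}
We treat the crossings in order, and choose $T$ at each one after the earlier detours have been fixed. Those detours then belong to the part of the contour that does not depend on $T$. Near a crossing, the proof of Lemma \ref{phase} requires only that $\Im(Y^*\dot Y)>0$ before it, and it shows that this remains true after it. So Sections 3 and 4 apply at each $t_l$.

Proposition \ref{rest} at $t_l$ splits off $\Omega_{\ad,l}f_l$ and leaves a solution $\psi_+$ of bounded norm. By Duhamel's formula, $\psi_+\approx\Psi$ until shortly before $t_{l+1}$. We use it as the solution $\psi$ at the next crossing. After $t_n$ we conclude as in Theorem \ref{main}.
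\end{proof}

\section{Technicalities}

\begin{proof}[Proof of Lemma \ref{local}]
Let $\Pi(x)$ be the Riesz projection on the two levels. The operator $h\Pi$ is holomorphic and equals $x\cdot G+O(|x|^2)$. So $t^{-1}h\Pi$ is holomorphic in $(t,u)$, and at $t=0$ it has simple eigenvalues on $\operatorname{Ran}\Pi$. Analytic perturbation theory gives the statements about $\tilde e$, $P$ and the reduced resolvent. The statements about derivatives follow from $\nabla_xe=\operatorname{tr}(P\nabla V)$ and $\nabla_x=t^{-1}\nabla_u$.

Put $q=t(p_0+u(t))$. Newton's equation becomes
\[
u(t)=-t\int_0^1(1-\ell)\,(\nabla_xe)(\ell t,u(\ell t))\,d\ell .
\]
This is a contraction on small holomorphic functions $u$ in a small disc. Finally, second order perturbation theory gives
\begin{equation}\label{second}
y\cdot\nabla^2e\,y=\operatorname{tr}\bigl(P\,(y\cdot\nabla)^2V\bigr)-2\operatorname{tr}\bigl(P\,(y\cdot\nabla V)\,R\,(y\cdot\nabla V)\bigr).
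\end{equation}
Along $q$ we have $P=|v\ra\la v|+O(t)$ and $R=|v'\ra\la v'|/((b'-b)t)+O(1)$. This proves (\ref{M}).
\end{proof}

\begin{proof}[Proof of Lemma \ref{phase}]
We prove the estimates at $\lambda_0$. At fixed $T$ they extend to nearby $\lambda$ by continuity.

\emph{Away from the crossing.} In the cones of {\bf H3}, Cauchy's estimate gives $\nabla^le=O(|t|^{-1-\nu-l})$ for $l\ge1$. Hence the equation
\[
X=a+A_-\zeta+t(\eta+iB_-\zeta)-\int_{-\infty}^t(t-t')\,\nabla e(X(t'))\,dt'
\]
is a contraction for large negative $\Re t$. The corrections to the free $X$ and $\mathcal S$ are $O(|t|^{-\nu})$, and the correction to $\dot X$ is $O(|t|^{-1-\nu})$. The same bounds hold at $+\infty$, with new asymptotic data. On compact parts of the contour we use holomorphic dependence on initial values. The quantity $\partial_\zeta\mathcal S-Y^T\dot X$ is constant and tends to zero at $-\infty$. This gives $\nabla S=\dot X$ and the Hamilton--Jacobi equation wherever $Y$ is invertible.

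At $\zeta=0$, the matrix $\mathcal Q=\Im(Y^*\dot Y)=(Y^*\dot Y-\dot Y^*Y)/2i$ is constant on each real half--line, and $\mathcal Q=I$ for $t<0$. If $\mathcal Q>0$, then
\begin{equation}\label{unc}
|Y\xi|\,|\dot Y\xi|\ge c|\xi|^2\qquad(\xi\in\C^d).
\end{equation}
So $Y$ is invertible. So is $\lim Y/t$, since for $\xi$ in its kernel, $Y\xi$ would be bounded while $\dot Y\xi\to0$. The matrix $\Gamma=\nabla^2S(t,q(t))=\dot YY^{-1}$ satisfies
\[
\Im\Gamma=(Y^{-1})^*\mathcal QY^{-1}\ge c'\jt^{-2}.
\]
The asymptotics of $X$ and $\mathcal S$ give, for large $|t|$,
\begin{equation}\label{Sinf}
S(t,x)=x^2/(2t)-e_\mu t+\tilde S(t,x/t),
\end{equation}
where $\tilde S(t,\cdot)$ is holomorphic in a fixed ball and converges as $|t|\to\infty$. Also, $S$ and $\nabla S$ are real at $q(t)$. Statements (i) and (ii) now follow from Taylor's formula, once we know (iii) and that $\mathcal Q>0$ for $t>0$.

\emph{Near the crossing.} We integrate from $-t_0$ along $\cC_T$ and its translates by at most $\rho$. On these paths $|t|\ge\sigma/2$. As long as $y=X-q$ is at most a small multiple of $|t|$, Lemma \ref{local} gives $|\ddot y|\le C|y|/|t|$. The integral of $1/|t|$ along the path is $O(|\log|t||)$ on the real part and $O(\Lambda)$ on $\cC_0$. Its second integral is $O(t_0|\log t_0|+T\Lambda)$, which is small. Hence
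\begin{equation}\label{tube}
|y|\le C|\zeta|,\qquad|\dot y|\le C\Lambda|\zeta| .
\end{equation}
By a continuity argument, (\ref{tube}) holds for $|\zeta|\le c\sigma$. The bounds on $P$ and $R$ follow from Lemma \ref{local}.

The same argument applies to $\ddot Y=-\nabla^2e(q)Y$, at $\zeta=0$, in the sector $-\pi/4\le\arg t\le5\pi/4$. It gives $\dot Y=O(|\log|t||)$ and $Y=Y_c+O(|t\log|t||)$. By (\ref{unc}) on the negative axis, $Y_c$ is invertible. Next, (\ref{tube}) and Cauchy's estimate give $\|Y(t,\zeta)-Y(t,0)\|\le C|\zeta|/\sigma$. For small $\kappa$, we obtain injectivity and $\|Y^{-1}\|\le C$ for $|\zeta|\le\kappa\sigma$.

By (\ref{M}), $\dot\Gamma=-\Gamma^2-\nabla^2e=-M/t+O(\log^2|t|)$. Therefore
\begin{equation}\label{jump}
\Im\Gamma(t)=(Y_c^{-1})^*\mathcal Q\,Y_c^{-1}+(\pi-\arg t)\,M+O(|t|\log^2|t|),
\end{equation}
where $\mathcal Q$ is the value for $t<0$. Since $b>b'$, we have $M\ge0$. Near $\cC_0$, $\arg t\le\pi+O(\rho/T)$. So $\Im\Gamma\ge c$ there for small $T$. In particular, $\mathcal Q>0$ for $t>0$.

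Finally, $\Phi(t,0)=0$, and $|\nabla\Phi|\le C\Lambda|y|$ for $|y|\le c\rho$ by (\ref{tube}). So the third derivatives of $\Phi$ are $O(\Lambda/\rho)$. Taylor's formula gives the remaining bounds for $|y|\le2\rho_1$.

For a test packet the proof is the same. There $\arg t=O(\sigma/T)$, and (\ref{jump}) is used with the positive real axis as the reference.
\end{proof}

\begin{proof}[Proof of Lemma \ref{amp}]
The second equation in (\ref{rec}) is a linear equation for $Pw_n$. It preserves $\operatorname{Ran}P$, because $P\dot PP=Q\dot PQ=0$. The operator $\dot P$ and the coefficients of $L$ are bounded by $C'\jt^{-2}$. The second order coefficients of $L$ are bounded by $C\|Y^{-1}\|^2$.

We parametrize the contour by arc length $\ell$ and write $t=t(\ell)+\tau$. Let $m(\ell)\le\pi$ be the integral of $\la\ell\ra^{-2}$ from the initial point. Fix a large integer $N$. For $n\le N+1$ put
\[
\|u\|_n=\sup e^{-N(m(\ell)+|\tau|)}\|u\|,\qquad\|u\|_n'=\|\la\ell\ra^2u\|_n ,
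\]
with the supremum over $|\tau|,|\zeta|\le r(1-n/(2N+2))$ and all $\ell$.

By Cauchy's estimate, a derivative costs $CN/r$ in passing from $n-1$ to $n$. For large $N$ the lower order terms of $L$ are absorbed, so $\|Lu\|_n'\le C(N/r)^2\|u\|_{n-1}$. If $u$ vanishes at the initial point, integration along a translated contour gives $\|u\|_n\le(C/N)\|\dot u\|'_n$. When the initial time is $t_0$, we first integrate from $t_0$ to $t_0+\tau$.

Put $a_n=\|w_n\|_n$ and $b_n=r^{-1}\|F_{n-1}\|_n'$. Then $\|Qw_n\|_n'\le Cb_n$. We use (\ref{rec}) and the identity
\[
F_n=Q\bigl(i\,\partial_t(Qw_n)+i\dot Pw_n+\tfrac12Lw_{n-1}\bigr).
\]
They give
\begin{align*}
a_n&\le Cb_n+CNr^{-2}a_{n-1}+(C'/N)\,a_n\qquad(n\ge1),\\
b_{n+1}&\le CNr^{-2}b_n+C'a_n+CN^2r^{-3}a_{n-1}.
\end{align*}
We have $b_0=0$, and $a_0$ is bounded independently of $N$ by some $C''$. Let $D=C_4N/r^2$, with $C_4$ large in terms of $C$. For $N$ large in terms of $C'$, induction gives
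\[
a_n\le C''D^n,\qquad b_n\le C''D^n/(4C).
\]
For large $n$ we take $N=n$. Removing the weight costs $e^{(\pi+r)n}$. The finitely many remaining $n$ only affect the prefactor.
\end{proof}

\begin{lem}\label{tail}
Let $\Phi$ and a tempered function $a$ be holomorphic for $|y|<2r$. Assume that $|\nabla\Phi|\le K/2$, and that $\Im\Phi\ge c_1|y|^2-o(1)$ for real $y$. Then $u=\theta(y/r)e^{i\Phi/\hb}a$ satisfies
\[
\|\la p\ra^2\,1_{|p|>K}u\|\le e^{-\min(c_1r^2,\,Kr)/(32\hb)}
\]
up to a tempered factor.
\end{lem}

\begin{proof}
For $|\xi|>K$, we deform the Fourier integral by $y\mapsto y-i\ell(y)\xi/|\xi|$, with $\ell(y)=\frac r4\theta(2y/r)$. This moves only points where the cut--off equals $1$. On the new contour, the exponential is at most $\exp(-(c_1|y|^2+K\ell(y)/2-o(1))/\hb)$. Hence $\|\hat u(\xi)\|\le e^{-\min(c_1r^2,Kr)/(16\hb)}$ up to a tempered factor. All semiclassical Sobolev norms of $u$ are tempered, and so is $\int\la\xi\ra^4\|\hat u\|\,d\xi$. The product of these two bounds controls the square of the norm in the statement.
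\end{proof}

\begin{proof}[Proof of Lemma \ref{packet}]
By (\ref{pos}), the error from truncating the series is $\jt^{-2}$ times a negligible quantity in $L^2$. Terms in which a derivative falls on the cut--off are supported where $\Im S\ge c'$. They also carry a factor $\jt^{-2}$, because (\ref{Sinf}) gives
\[
(\partial_t+\nabla S\cdot\nabla)\,\frac{x-q(t)}{\jt}=O(\jt^{-2}).
\]
This proves the first claim.

Now fix $\hb$. As $t\to-\infty$, (\ref{data}) shows that $\Psi$ is asymptotic to the free evolution of $g_z\otimes\phi_\inn$ times the cut--off. Removing the cut--off makes a negligible change. As $t\to+\infty$, a free wave $e^{-itp^2/2\hb}f$ is asymptotic in $L^2$ to $(it)^{-d/2}e^{ix^2/2t\hb}\hat f(x/t)$. By (\ref{Sinf}), $\Psi$ is therefore asymptotic to the free evolution of $f_+\otimes\phi_\na$. Duhamel's formula gives the two approximations.

Localization in position follows from (\ref{pos}). Localization in momentum follows from Lemma \ref{tail}, after we remove the linear part of the phase and shrink the cut--off. The same argument, with $x$ and $p$ exchanged, applies to $f_+$.

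For the energy, fix $t_1$. For complex $t$ in a small disc $|t|\le t_2$, put $u(t)=e^{iEt/\hb}\Psi(t_1+t)$, with the cut--off frozen at $t_1$. Along $q$, at $\lambda_0$, we have $\partial_tS=-E$. Together with (\ref{pos}), this gives $\|u(t)\|\le e^{C'|\Im t|^2/\hb}$ up to a tempered factor. Consider
\[
I=\int_{-t_2}^{t_2}\frac{\sin(\tau t/2\hb)}{\pi t}\,e^{-t^2/2\hb}\,u(t)\,dt .
\]
We split the sine into two exponentials and move their contours to $\Im t=\pm\ell$, with $\ell$ small. The residue gives $u(0)$. Up to tempered factors, the other terms are at most
\[
e^{(C'\ell^2-\tau\ell/2)/\hb}+e^{(C'\ell^2-t_2^2/2)/\hb},
\]
which is negligible. So $I\approx\Psi(t_1)$.

For real $t$, we have $u(t)\approx e^{-it(H-E)/\hb}\Psi(t_1)$. So $I\approx F(H-E)\Psi(t_1)$, where $F$ is the indicator function of $[-\tau/2,\tau/2]$ convolved with a Gaussian of variance $\hb$. This function is negligible outside $[-\tau,\tau]$.
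\end{proof}

\begin{proof}[Proof of Lemma \ref{rough}]
Put $H_0=p^2/2+h_0$ and $U(\tau)=e^{i\tau H_0/\hb}e^{-i\tau H/\hb}$. Let $\ell=\ell_1\cdot x+\ell_2\cdot p$, with small $\ell_1,\ell_2$. Conjugation by $e^{\ell/\hb}$ replaces the argument $x$ of $V$, in the generator of $U$ at time $t$, by $x+i(t\ell_1-\ell_2)$. For imaginary $\ell$ this is a phase space translation. The identity extends to real $\ell$ because the Dyson series is holomorphic in $\ell$. The anti--Hermitian part of the new generator has norm at most $C|t\ell_1-\ell_2|$. Hence
\[
\|e^{\ell/\hb}U(\tau)g_\omega\|\le\exp\Bigl(\frac1\hb\Bigl[\ell(\omega)+C'|\ell|^2+C\int_0^\tau|t\ell_1-\ell_2|\,dt\Bigr]\Bigr),
\]
where $g_\omega$ is tensored with any unit vector of $\mathcal H$.

The choice $\ell=k\cdot p$ measures the momentum at time $\tau$, and the integral equals $|k|\tau$. The choice $\ell=k\cdot(x+\tau p)$ measures the position, and the integral equals $|k|\tau^2/2$. Chebyshev's inequality, with small $k$ along the coordinate axes, gives the required tail bounds for $g_\omega$.

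Up to a negligible term, $\psi(t_1)$ is a superposition of such states, with $\omega$ in an arbitrarily small ball around $(x_1,\xi_1)$. The superposition costs only a power of $\hb$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rate}]
For real $t>0$, the Hamilton--Jacobi equation gives $\partial_t\Im S=0$ wherever $\nabla\Im S=0$. Hence $\alpha=\min_x\Im S(t,x)$ for each fixed $t>0$ and small $\delta$, with the minimum taken near $q(t)$.

We regard $S$ as a function of $(x,\delta)$. At $(q(t),0)$ its value and gradient are real for $t<0$. They remain real for $t>0$, because their time derivatives $\frac12\dot q^2-e$, $-\nabla e$ and $-\operatorname{tr}(P\partial_\delta V)$ are holomorphic at $t=0$ and real. Let $\hat\Gamma(t)$ be the Hessian of $S$ in $(x,\delta)$ at this point. Then, for every $t>0$,
\[
\alpha/\delta^2\to\tfrac12\min_y\ \Im\hat\Gamma(t)[(y,1)].
\]

Differentiating the Hamilton--Jacobi equation twice gives $\dot{\hat\Gamma}=-\hat\Gamma J\hat\Gamma-e''$. Here $J$ projects on the $x$ variables, and $e''$ is the Hessian in $(x,\delta)$. Formula (\ref{second}), applied in these variables, gives
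\[
e''=\hat M/t+O(1),\qquad\hat M[(y,1)]=2|\gamma_0+y\cdot\gamma|^2/(b-b').
\]
We know that $\Gamma=O(|\log|t||)$. The mixed entries of $\hat\Gamma$ solve a linear equation with coefficient $\Gamma$ and a source $O(1/|t|)$, so they are also $O(|\log|t||)$. As in (\ref{jump}),
\[
\Im\hat\Gamma(0^+)=\Im\hat\Gamma(0^-)+\pi\hat M .
\]

For $t<0$, $\Im S$ vanishes to second order at the real point $X(t,0)$, with Hessian $(YY^*)^{-1}$. The limit $y_c$ exists because $\frac{d}{d\delta}X$ solves a linear second order equation with coefficients $O(1/|t|)$. Therefore $\Im\hat\Gamma(0^-)[(y,1)]=|Y_c^{-1}(y-y_c)|^2$. Letting $t\downarrow0$ and shifting $y$ by $y_c$ gives the formula for $\alpha_2$. In the real case, the minimum is computed by completing the square.
\end{proof}

\end{document}
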